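\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{\Large\bfseries Empirical Bayesian smoothing splines need no undersmoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study smoothing splines whose smoothing parameter and penalty order maximise the marginal likelihood, in regression on $[0,1]^d$ with an additional linear covariate.
We prove that, for any data, the residuals of this fit are nearly orthogonal to all functions of smoothness above $d/2$.
If the mean of the covariate is that smooth, the ordinary credible interval for its coefficient has exact asymptotic coverage and efficient length, for every continuous regression function and every design.
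No inflation, polished-tail condition or undersmoothing is needed, and on quasi-uniform designs the same fit estimates the regression function at the adaptive minimax rate.
For Gaussian covariate noise, a version of the interval is valid without any assumption on the regression function or the errors.
No method can lower the threshold $d/2$.
With generalised cross validation in place of the marginal likelihood, coverage tends to zero for some infinitely differentiable functions.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that at distinct points $x_1,\dots,x_n\in[0,1]^d$ we observe
\begin{equation}\label{eq:model}
Y_i=\theta V_i+f(x_i)+\epsilon_i,\qquad V_i=g(x_i)+U_i,\qquad i=1,\dots,n,
\end{equation}
where $\epsilon_i$ and $U_i$ are centred errors.
The coefficient $\theta$ and the function $f$ are of interest, and $g$ is a nuisance.
If $x$ is a location and $V$ an exposure, the dependence between $V$ and $f$ created by $g$ is known as spatial confounding.
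Without $V$, \eqref{eq:model} is the usual non-parametric regression model.

The standard estimator is the partial smoothing spline, which minimises
\begin{equation}\label{eq:pls}
\frac1n\sum_{i=1}^n\{Y_i-\theta V_i-f(x_i)\}^2+\lambda|f|_q^2,\qquad
|f|_q^2=\sum_{|\nu|=q}\frac{q!}{\nu!}\int_{\RR^d}(\partial^\nu f)^2,
\end{equation}
for $\lambda>0$ and an integer $q>d/2$; see Duchon (1977) and Wahba (1990).
The parameter $\lambda$ is usually chosen either by generalised cross validation (GCV) or by maximising the marginal likelihood under a Gaussian prior on $f$.
The second method is known as empirical Bayes or restricted maximum likelihood (REML).

Serra and Krivobokova (2017) proposed to select $q$ by the marginal likelihood too, and asked whether the resulting spline is better than the cross-validated one.
Their yardstick was the coverage of credible balls for $f$.
As in Szab\'o et al.\ (2015) and Sniekers and van der Vaart (2015), these balls are inflated, and coverage is obtained only for functions with polished tails.
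Some such restriction is unavoidable for confidence sets of adaptive size; cf.\ Low (1997).

For $\theta$ there is no such obstruction, and the choice of $\lambda$ is known to be decisive.
Rice (1986) showed that the bias of the estimated coefficient can exceed its standard error unless $f$ is undersmoothed.
Several remedies have been developed.
One can modify the estimator (Speckman, 1988; Chen and Shiau, 1994; Dupont et al., 2022).
One can also use a number of degrees of freedom close to $n$, at the expense of the estimate of $f$ (Wang et al., 2011; Cattaneo et al., 2018).

The Bayesian literature gives a similar warning.
Bernstein--von Mises theorems hold for fixed priors that suit both $f$ and $g$ (Bickel and Kleijn, 2012), but bias can destroy them, particularly for adaptive priors (Castillo, 2012; Rivoirard and Rousseau, 2012).
Yang et al.\ (2015) and Walker (2023) therefore modify the prior.
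For the unmodified spatial model with fixed covariance parameters, Gilbert et al.\ (2024) prove consistency, and they report poor coverage in simulations.
The recent analysis of Huang (2026) explicitly leaves out mixed models with estimated covariance parameters and a nugget.

We show that no remedy is needed when $\lambda$ maximises the marginal likelihood and $g$ has smoothness above $d/2$.
The ordinary credible interval for $\theta$ then has exact asymptotic coverage and efficient length for \emph{every} continuous $f$, while $f$ is still estimated at the adaptive minimax rate.
An interval obtained by test inversion is valid even if the vector with entries $f(x_i)+\epsilon_i$ is completely arbitrary.
With GCV, coverage can tend to zero.
For inference on $\theta$, the question of Serra and Krivobokova thus has a sharp answer in favour of the marginal likelihood.

For sufficiently smooth $f$ the phenomenon could have been anticipated.
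The marginal likelihood then undersmooths (Wahba, 1985; Krivobokova, 2013), and deterministic smoothing parameters of that order give efficient estimators when $f$ and $g$ both have $q$ derivatives (Mammen and van de Geer, 1997).
For general $f$, however, the selected $\lambda$ need not have a rate, and the fit may overlook a bias much larger than its own standard deviation.
We do not locate $\lambda$ at all.
Instead we compare the selected prior with every rougher one, which gives a deterministic bound on the residuals.
The closest precedent known to us is due to Ray (2017), who builds on Castillo and Nickl (2013).
He proves a Bernstein--von Mises theorem in negative Sobolev norms for a series prior with estimated regularity, in the white noise model and for signals in smoothness classes.

Section~\ref{sec:eb} defines the estimators.
Section~\ref{sec:asymptotics} contains the bound on the residuals and the asymptotics of the estimators.
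Coverage is treated in Section~\ref{sec:coverage} and cross validation in Section~\ref{sec:gcv}.
Section~\ref{sec:conclusions} concludes, and all proofs are in Section~\ref{sec:proofs}.

\section{Empirical Bayesian smoothing splines}\label{sec:eb}

We identify functions with their vectors of values at the design points.
The Euclidean norm is $\|\cdot\|$, and $\|\cdot\|_n=\|\cdot\|/\sqrt n$.
The order $q$ ranges over a finite set $\cQ$ of integers larger than $d/2$, with largest element $\bar q$.
The set $\cQ$ may be a singleton.

Define the matrix $\Omega_q$ by $v^T\Omega_qv=\min\{|u|_q^2:u(x_i)=v_i,\ i\le n\}$, and let $\eta_1\le\dots\le\eta_n$ be its eigenvalues.
Its null space consists of the polynomials of degree less than $q$, and we write $m$ for its dimension.
Put
\[
S=(I+n\lambda\Omega_q)^{-1},\qquad R=I-S,\qquad D=-\log|R|_+,\qquad k=\lambda^{-d/(2q)},
\]
where $|\cdot|_+$ is the product of the non-zero eigenvalues.
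We indicate the dependence on $\lambda$ and $q$ only when necessary.
The number $k$ plays the role of the degrees of freedom.
The matrix $R$ increases with $\lambda$, satisfies $0\preceq R^2\preceq R\preceq I$, and
\begin{equation}\label{eq:Kfun}
n^{-1}v^TRv=\min_u\big\{\|v-u\|_n^2+\lambda|u|_q^2\big\}.
\end{equation}
The minimiser of \eqref{eq:pls} and the associated variance estimate are given by
\[
a=V^TRV,\qquad \hat\theta=\frac{V^TRY}{a},\qquad e=Y-\hat\theta V,\qquad \hat f=Se,\qquad \hat\sigma^2=\frac{e^TRe}{N},
\]
with $N=n-m-1$.
The residual vector is $r=Re$.
Note that $\hat\theta$ minimises $(Y-tV)^TR(Y-tV)$ over $t$.

As a working model take Gaussian errors of variance $\sigma^2$, flat priors on $\theta$ and $\log\sigma$, and the partially improper Gaussian prior on $f$ with precision $n\lambda\Omega_q/\sigma^2$.
The posterior of $\theta$ is then the law of $\hat\theta+\hat\sigma a^{-1/2}t_N$, where $t_N$ is a Student variable.
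Up to a constant, minus twice the marginal log-likelihood is the REML criterion
\begin{equation}\label{eq:L}
L(\lambda,q)=N\log\hat\sigma^2+D+\log a.
\end{equation}
If a vector $Z$ is fitted without a covariate, we instead put $e=Z$ and $N=n-m$, and use
\begin{equation}\label{eq:L0}
L_0(\lambda,q)=N\log\hat\sigma^2+D.
\end{equation}
With $n$ in place of $N$, this is the criterion of Serra and Krivobokova (2017).

Fix a sequence $b_n\to\infty$ with $b_n=n^{o(1)}$, for instance $\log n$, and let
\[
\Lambda_q=\{\lambda:\ b_n\le k\le n/b_n\}.
\]
This excludes only fits close to a polynomial or to interpolation, and Theorem~\ref{th:coverage} gives conditions under which the restriction can be dropped.
Let $\hat\lambda_q$ be a global minimiser of the criterion over $\Lambda_q$, and let $\hat q$ minimise the resulting value over $\cQ$.
In the theorems, the estimators are evaluated at $(\hat\lambda_{\hat q},\hat q)$ unless stated otherwise.

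We measure smoothness through \eqref{eq:Kfun}.
Let $\cA_\gamma(M)$ be the set of all $g$ with $\|g\|_n\le M$ and
\begin{equation}\label{eq:class}
g^TRg\le M^2n\,k^{-2\min(\gamma,q)/d}\qquad\text{for all }q\in\cQ,\ 1\le k\le n.
\end{equation}
For every design, this set contains a H\"older ball of order $\gamma$ whose radius is proportional to $M$.
A design is \emph{quasi-uniform} if, for a constant $A$, its points are at least $n^{-1/d}/A$ apart and every point of the cube is within $An^{-1/d}$ of one of them.
For such designs and $\gamma>d/2$, the set also contains a Sobolev ball of order $\gamma$; see Lemma~\ref{lem:approx}.

Except in Theorems~\ref{th:resid} and~\ref{th:arbitrary}(i), we use the following conditions.
\begin{itemize}
\item[(A)] The variables $\epsilon_i,U_i$, $i\le n$, are independent and centred, with fourth moments at most $K$ and variances at least $1/K$. The $\epsilon_i$ have a common variance $\sigma^2$. Moreover, $g\in\cA_\gamma(M)$ for some $\gamma>d/2$.
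\item[(B)] For each $q\in\cQ$, $f^TRf=o(n)$ at $k=b_n$.
\end{itemize}
Condition (B) holds for every continuous $f$, and uniformly over every bounded equicontinuous set.
It also holds uniformly over $\cA_\beta(M)$ for every $\beta>0$.
We write $s_n^2=\sum_i\var U_i$, which is of exact order $n$.
Unless a function is said to be fixed, the limits below hold along arbitrary sequences of designs, parameters and error distributions that satisfy the assumptions, and are therefore uniform.
Positive constants $c,C$ depend only on $d$, $\cQ$ and the constants in the assumptions.

\section{Asymptotics of the empirical Bayes estimators}\label{sec:asymptotics}

\subsection{The residuals}

The first theorem involves no probability.
Its first part applies to any Gaussian prior or linear mixed model.

\begin{theorem}\label{th:resid}
(i) Let $I\succeq R_0\succeq R_1\succeq\dots\succeq R_J\succeq0$ be symmetric matrices and $D_j=-\log|R_j|_+$.
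Let $N>0$ and $e\in\RR^n$ be such that $\hat\sigma^2=e^TR_0e/N>0$ and
\begin{equation}\label{eq:likelier}
N\log(e^TR_0e)+D_0\le N\log(e^TR_je)+D_j,\qquad j=1,\dots,J.
\end{equation}
Then, for every $g\in\RR^n$,
\begin{equation}\label{eq:chain}
|g^TR_0e|\le\hat\sigma\Big\{\sum_{j=1}^J\big(D_j\,g^TR_{j-1}g\big)^{1/2}+\big(N\,g^TR_Jg\big)^{1/2}\Big\}.
\end{equation}
(ii) Let $\gamma>d/2$ and $\gamma_0=\min(\gamma,\min\cQ)$.
For every design, all data and every $q\in\cQ$, the residuals at $\hat\lambda_q$, under either \eqref{eq:L} or \eqref{eq:L0}, satisfy
\begin{equation}\label{eq:resid}
\sup_{g\in\cA_\gamma(M)}|g^Tr|\le CM\hat\sigma\sqrt n\,\Delta_n,\qquad
\Delta_n=b_n^{1/2-\gamma_0/d}+n^{1/2}(b_n/n)^{\gamma_0/d}\to0.
\end{equation}
\end{theorem}

If the residuals carried energy much above $k\hat\sigma^2$ in the first $k$ frequencies, a rougher prior would be more likely.
The function $g$ has energy at most of order $nk^{-2\gamma/d}$ at frequencies near $k$.
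Frequencies near $k$ therefore contribute at most $\hat\sigma\sqrt n\,k^{1/2-\gamma/d}$ to $g^Tr$.
These contributions are summable over dyadic $k$ exactly when $\gamma>d/2$.
Some estimators are constructed by imposing multiscale bounds on their residuals (e.g., Grasmair et al., 2018).
The marginal likelihood enforces such a bound by itself.

\subsection{The estimators of $\theta$ and $f$}

\begin{theorem}\label{th:estimation}
Assume (A) and (B).\\
(i) For every design, and whatever rule is used to choose $\hat q\in\cQ$,
\[
\hat\theta-\theta=\frac{U^T\epsilon}{s_n^2}+o_P(n^{-1/2}),\qquad
\frac{s_n(\hat\theta-\theta)}{\sigma}\stackrel{d}{\longrightarrow}\mathcal N(0,1).
\]
(ii) For quasi-uniform designs,
\[
\|\hat f-f\|_n^2=O_P\Big(\min_{q\in\cQ}\ \min_{\lambda\in\Lambda_q}\frac{f^TRf+k}{n}\Big).
\]
In particular $\|\hat f-f\|_n=O_P(n^{-\beta/(2\beta+d)})$ if $f\in\cA_\beta(M)$ and $0<\beta\le\bar q$.
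\end{theorem}

For Gaussian errors, $\sigma^2/s_n^2$ is the usual semiparametric efficiency bound (Chamberlain, 1992).
Rates like those in (ii) are known for a fixed order without a covariate (Sniekers and van der Vaart, 2015).
We include (ii) to show that a single fit is optimal for both components of the model.

\section{Bayesian credible intervals as confidence intervals}\label{sec:coverage}

\subsection{Continuous regression functions}

Fix $\alpha\in(0,1)$, and let $z$ and $t_{N,\alpha}$ be the upper $\alpha/2$-quantiles of the normal and Student distributions.
The central credible interval is
\[
\hat{\mathcal C}_n=\big[\hat\theta-t_{N,\alpha}\hat\sigma a^{-1/2},\ \hat\theta+t_{N,\alpha}\hat\sigma a^{-1/2}\big].
\]
It is also the usual mixed-model interval for $\theta$.

\begin{theorem}\label{th:coverage}
Assume (A) and (B).\\
(i) For every design, and whatever rule is used to choose $\hat q\in\cQ$,
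\[
\PP(\theta\in\hat{\mathcal C}_n)\to1-\alpha,
\]
and $\hat{\mathcal C}_n$ has length $2z\sigma s_n^{-1}\{1+o_P(1)\}$.\\
(ii) Let the design be quasi-uniform, and let $f$ be a fixed continuous function that is not a polynomial of degree less than $\bar q$.
Then part (i) and Theorem~\ref{th:estimation} remain true when $L$ is minimised over all $\lambda>0$.
\end{theorem}

Part (ii) concerns REML with no restriction whatsoever.

The same mechanism works for averages of $f$ in the model without a covariate.
There \eqref{eq:resid} gives $g^T(\hat f-f)=g^T\epsilon+o_P(\sqrt n)$ uniformly over $g\in\cA_\gamma(M)$, which is the plug-in property of Bickel and Ritov (2003).
Let $g$ be bounded with $\|g\|_n\ge c$.
By \eqref{eq:class} and Lemma~\ref{lem:expand}, the posterior scale of $g^Tf$ is $\hat\sigma(g^TSg)^{1/2}=\sigma\|g\|\{1+o_P(1)\}$.
The credible interval for $n^{-1}\sum_ig(x_i)f(x_i)$ therefore also has exact asymptotic coverage under (B).

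\subsection{Arbitrary outcomes}

For $\theta'\in\RR$, fit $Z'=Y-\theta'V$ by minimising \eqref{eq:L0}.
With the resulting $R$ and $\hat\sigma$, put
\[
T(\theta')=\frac{V^TRZ'}{\hat\sigma\,(V^TRV)^{1/2}},\qquad
\hat{\mathcal T}_n=\{\theta':|T(\theta')|\le z\}.
\]
We set $T(\theta')=0$ if $Z'$ is a polynomial of degree less than $\bar q$.
This is the inverted score test of the mixed model.

\begin{theorem}\label{th:arbitrary}
(i) Let $V=g+U$, where $g\in\cA_\gamma(M)$, $\gamma>d/2$, and $U\sim\mathcal N(0,\tau^2I)$ with $\tau\ge1/K$ unknown.
Let $Y=\theta V+Z$.
Uniformly over designs, $\theta$, $g$ and $\tau$,
\[
\sup_{Z\in\RR^n}\PP(\theta\notin\hat{\mathcal T}_n)\le\alpha+o(1).
\]
The probability equals $\alpha+o(1)$, uniformly over all $Z$ that are not polynomials of degree less than $\bar q$ and whose selected $\lambda$ is not the smallest point of $\Lambda_{\hat q}$.\\
(ii) Assume instead (A) and (B).
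For every $\delta>0$, with probability tending to one, $\hat{\mathcal T}_n$ contains the interval with endpoints $\hat\theta\pm(1-\delta)z\sigma/s_n$ and is contained in the interval with endpoints $\hat\theta\pm(1+\delta)z\sigma/s_n$.
\end{theorem}

By conditioning, the bound in (i) extends to every random vector $Z$ independent of $U$.
The confounder may be discontinuous, and the errors may be dependent, heteroscedastic or heavy-tailed.
By (ii), this protection has no asymptotic cost.
Conditioning on the outcome is familiar from Robins et al.\ (1992) and Cand\`es et al.\ (2018), where the mean or law of the covariate is modelled or known.
Here $g$ is neither known nor estimated.

Theorems~\ref{th:resid}, \ref{th:estimation}(i), \ref{th:coverage}(i) and~\ref{th:arbitrary} use the penalty only through \eqref{eq:class}, (B) and the bounds $D\le Ck$ and $\tr S\le Ck$.
They therefore hold for any finite family of Gaussian priors with these properties.

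\subsection{The threshold $d/2$}

The following lower bound is a standard mixture argument of the kind used by Robins et al.\ (2009).
We record it in our setting.
Let $\mathcal P(\beta,\gamma)$ consist of the models \eqref{eq:model} with $\theta\in\RR$, with $f$ and $g$ in the unit H\"older balls of orders $\beta$ and $\gamma$, and with independent i.i.d.\ Gaussian samples $\epsilon$ and $U$ whose variances lie in $[1,2]$.

\begin{proposition}\label{prop:lower}
Let the design be quasi-uniform.
Suppose that an interval covers $\theta$ with probability at least $1-\alpha-o(1)$, uniformly over $\mathcal P(\beta,\gamma)$.
Then, under a model in this class with $f=g=0$, its length is at least $n^{-(\beta+\gamma)/d}/(2\log^2n)$ with probability at least $1-2\alpha-o(1)$.
\end{proposition}

If $\gamma<d/2$, we may choose $\beta>0$ with $\beta+\gamma<d/2$, and this length is of larger order than $n^{-1/2}$.
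Hence no procedure has the properties in Theorem~\ref{th:coverage}(i) or Theorem~\ref{th:arbitrary} for any $\gamma<d/2$.

\section{Comparison with frequentist smoothing splines}\label{sec:gcv}

The fitted values of \eqref{eq:pls} are $HY$, where $H=S+RVV^TR/a$.
They estimate $\mu=\theta V+f$.
Generalised cross validation minimises
\[
\mathrm{GCV}(\lambda,q)=\frac{\|(I-H)Y\|^2}{(1-\tr H/n)^2}.
\]

\begin{theorem}\label{th:gcv}
Assume (A), let the design be quasi-uniform, and let $f=g=\psi$, where $\psi\ne0$ is a fixed infinitely differentiable function with compact support in $(0,1)^d$.
Let $(\tilde\lambda,\tilde q)$ be either
\begin{itemize}
\item[(a)] a minimiser of GCV over $q\in\cQ$ and $\lambda\in\Lambda_q$, or
\item[(b)] any data-driven element of $(0,\infty)\times\cQ$ whose loss $\|HY-\mu\|^2$ is $O_P$ of the infimum of this loss over $(0,\infty)\times\cQ$.
\end{itemize}
Let $\tilde\theta$ be the corresponding estimator.
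Then there is $\delta>0$ such that
\[
\PP(\tilde\theta-\theta\ge n^{-1/2+\delta})\to1.
\]
The coverage of the credible interval computed at $(\tilde\lambda,\tilde q)$ tends to zero.
So does the coverage of $\hat{\mathcal C}_n$ when its centre is moved to $\tilde\theta$.
\end{theorem}

The source of this bias was identified by Rice (1986) for deterministic $\lambda$.
Part (b) shows that it affects every rule that tracks the loss of the best spline.
In the example, the best spline has squared error $O_P(n^{-4\bar q/(4\bar q+d)})$.
By Theorem~\ref{th:estimation}, the marginal likelihood attains this rate as soon as the order $2\bar q$ is added to $\cQ$, and its interval remains valid.

\section{Conclusions}\label{sec:conclusions}

Maximising the marginal likelihood makes the residuals nearly orthogonal to every function of smoothness above $d/2$, whatever the data.
Credible intervals for a regression coefficient, or for a smooth average, are consequently valid without inflation and without regularity conditions on $f$ beyond continuity.
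The smoothness required of $g$ is the least that any method could require, up to the boundary case $\gamma=d/2$, which we leave open.
Cross validation does not share this property.

The coverage statements are asymptotic.
The proof of Theorem~\ref{th:resid} bounds the bias, in units of the standard error, by a quantity whose leading term is of order $Mk^{1/2-\gamma_0/d}/\tau$, where $k$ is the selected value and $\tau^2$ is the variance of the covariate noise.
This can be large in small samples if the covariate has little variation beyond $g$.
That is the regime simulated by Dupont et al.\ (2022), who found REML and GCV to behave similarly.
We have not treated non-Gaussian working likelihoods.

\section{Technical results and proofs}\label{sec:proofs}

\subsection{Eigenvalues and approximation}

\begin{lemma}\label{lem:eigen}
Let $q\in\cQ$ and $1\le k\le n$.\\
(i) For every design, $n\eta_{m+i}\ge ci^{2q/d}$ for $1\le i\le n-m$. Consequently $D\le Ck$ and $\tr S\le Ck$.\\
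(ii) For quasi-uniform designs, $n\eta_i\le Ci^{2q/d}$ for $i\le n$. Consequently $\tr S^2\ge ck$.
\end{lemma}

\begin{proof}
(i) We use the partition argument of Birman and Solomyak (1967).
For a cube $B$ of side $h$, let $P_B$ be the $L_2(B)$-projection onto polynomials of degree less than $q$.
Sobolev's embedding, the Bramble--Hilbert lemma and scaling give
\begin{equation}\label{eq:BH}
\sup_B|u-P_Bu|^2\le Ch^{2q-d}|u|_{q,B}^2,
\end{equation}
where the seminorm is integrated over $B$.
For the unit cube this shows that $n\eta_{m+1}\ge c$.

Let $t\ge1$, and let $p(B)$ be the proportion of design points in $B$.
Starting from the unit cube, split a dyadic cube into $2^d$ children whenever $p(B)h^{2q-d}>1/t$.
At level $l$ at most $\min(2^{ld},t2^{-l(2q-d)})$ cubes are split, so the final partition has at most $Ct^{d/(2q)}$ cubes.
Choose a minimal interpolant $u$ of $v$ that depends linearly on $v$.
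The conditions $P_Bu=0$ for all final cubes define a subspace of codimension at most $Ct^{d/(2q)}$.
On this subspace, \eqref{eq:BH} gives $\|v\|_n^2\le Cv^T\Omega_qv/t$.
Hence at most $Ct^{d/(2q)}$ eigenvalues satisfy $n\eta_i<t/C$, which together with $n\eta_{m+1}\ge c$ proves the lower bound.
Since $2q>d$,
\[
D=\sum_{i>m}\log\Big(1+\frac1{n\lambda\eta_i}\Big)\le\int_0^\infty\log\{1+C(k/t)^{2q/d}\}\,dt\le Ck,
\]
and $\tr S\le m+D$.

(ii) For $i\le cn$, take $i$ disjointly supported smooth bumps of width $h\asymp i^{-1/d}$, each equal to one at $cnh^d$ or more design points.
On their span, $|u|_q^2\le Ch^{-2q}\|u\|_n^2$, so $n\eta_i\le Ci^{2q/d}$.
One bump of width $\asymp n^{-1/d}$ at each design point gives $n\eta_n\le Cn^{2q/d}$, which covers the remaining $i$.
The first $\lfloor k\rfloor$ eigenvalues of $S$ are therefore bounded away from zero.
\end{proof}

\begin{lemma}\label{lem:approx}
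(i) For every design, the H\"older ball of order $\gamma>0$ and radius $M$ on $\RR^d$ lies in $\cA_\gamma(CM)$.
Moreover, $f^TRf/n\to0$ as $\lambda\to0$, uniformly over designs and over any bounded equicontinuous set of functions on the cube.

For quasi-uniform designs and large $n$, the following also hold.\\
(ii) If $\gamma>d/2$, the ball of radius $M$ in the Sobolev space $H^\gamma(\RR^d)$ lies in $\cA_\gamma(CM)$.\\
(iii) If $f$ is fixed, continuous and not a polynomial of degree less than $q$, then $f^TRf\ge c_fn\min(\lambda,1)$ for all $\lambda>0$.\\
(iv) For $\psi$ as in Theorem~\ref{th:gcv} and $\lambda\ge n^{-2q/d}$, $\|R\psi\|^2\le C_\psi n\lambda^2$.
\end{lemma}

\begin{proof}
We use \eqref{eq:Kfun} with $h=k^{-1/d}$, so that $\lambda=h^{2q}$.
In (i) and (ii) we may assume $\gamma\le q$.

(i) Multiply $g$ by a smooth cut-off that equals one on the cube.
Convolve the product with a smooth compactly supported kernel of bandwidth $h$ whose moments of orders $1,\dots,q$ vanish.
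The result $u$ satisfies $|g-u|\le CMh^\gamma$ on the cube and $|u|_q\le CMh^{\gamma-q}$.
For the second claim, extend $f$ continuously and apply the same construction with a fixed small bandwidth before letting $\lambda\to0$.

(ii) Sobolev's embedding on disjoint balls of radius $\asymp n^{-1/d}$ around the design points gives $\|v\|_n\le C(\|v\|_{L_2}+n^{-\gamma/d}\|v\|_{H^\gamma})$.
Let $u$ be the restriction of $g$ to frequencies of modulus at most $1/h$.
Then $\|g-u\|_{L_2}\le CMh^\gamma$, $\|g-u\|_{H^\gamma}\le M$ and $|u|_q\le CMh^{\gamma-q}$.
Since $h\ge n^{-1/d}$, the claim follows.

(iii) Every weak limit of the empirical distribution of the design has a density bounded away from zero.
So the $\|\cdot\|_n$-distance from $f$ to the polynomials of degree less than $q$ is eventually at least some $c_1>0$.
By \eqref{eq:BH}, there is $c_2>0$ such that $|u|_q\le c_2$ implies $\|f-u\|_n\ge c_1/2$.
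For all other $u$ we have $\lambda|u|_q^2\ge\lambda c_2^2$.

(iv) We use the sampling inequality for quasi-uniform designs (Utreras, 1988): $\|v\|_{L_2([0,1]^d)}\le C(\|v\|_n+n^{-q/d}|v|_q)$.
Let $u$ minimise \eqref{eq:Kfun} for $\psi$, and put $v=\psi-u$, which equals $R\psi$ on the design.
The Euler equation tested against $v$, followed by integration by parts, gives
\[
\|v\|_n^2+\lambda|v|_q^2=\lambda\int v\,(-\Delta)^q\psi\le C_\psi\lambda\big(\|v\|_n^2+\lambda|v|_q^2\big)^{1/2}.
\]
Hence $\|v\|_n\le C_\psi\lambda$.
\end{proof}

\subsection{Auxiliary lemmas}

Let $\xi$ have independent centred coordinates with fourth moments at most $K$.
We use repeatedly that $\EE(v^T\xi)^4\le3K\|v\|^4$, and that $\var(\xi^TG\xi)\le C\tr G^2$ for symmetric $G$.

\begin{lemma}\label{lem:max}
(i) Let $v(\lambda)$ be a continuous bounded path in $\RR^n$.
Suppose that, in some orthonormal basis, its coordinates do not change sign and their moduli are all non-decreasing or all non-increasing.
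Then $\EE\sup_\lambda|v(\lambda)^T\xi|^4\le C\sup_\lambda\|v(\lambda)\|^4$.\\
(ii) Let $0\preceq G_\lambda\preceq I$ be non-increasing in $\lambda\in\Lambda_q$, with $\lambda G_\lambda$ non-decreasing and $\tr G_\lambda\le Ck$.
Under (A), $\epsilon^TG_\lambda\epsilon=\sigma^2\tr G_\lambda+o_P(k)$ uniformly over $\Lambda_q$.
\end{lemma}

\begin{proof}
(i) Index the path by $t=\|v(\lambda)\|^2$, and let $t_0$ be the supremum of $t$.
Monotonicity gives $\|v(\lambda)-v(\lambda')\|^2\le|t-t'|$.
Divide the range of $t$ into $2^l$ equal parts.
The largest of the $2^l$ increments of $v^T\xi$ has $L_4$-norm at most $C2^{-l/4}t_0^{1/2}$.
Summing over $l$ proves the claim.

(ii) Take a geometric grid $\lambda_j$ in $\Lambda_q$ that includes both endpoints and has ratio between $1+\delta/2$ and $1+\delta$.
By Chebyshev's inequality, the probability that the deviation exceeds $\delta k_j$ at some grid point is at most $\sum_jC/(\delta^2k_j)\le C_\delta/b_n\to0$.
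Between grid points, $G_{\lambda_{j+1}}\preceq G_\lambda\preceq G_{\lambda_j}\preceq(1+\delta)G_{\lambda_{j+1}}$.
So the deviation is at most $C\delta k$ everywhere, with probability tending to one.
\end{proof}

Under (A) we write $Z=f+\epsilon=Y-\theta V$.

\begin{lemma}\label{lem:expand}
Assume (A) and (B). Uniformly over $q\in\cQ$ and $\lambda\in\Lambda_q$,
\begin{gather*}
U^TRZ=U^T\epsilon+o_P(\sqrt n),\qquad U^TRV=s_n^2+o_P(n),\qquad a=s_n^2+o_P(n),\\
Z^TRZ=n\sigma^2+o_P(n),\qquad V^TRZ=o_P(n),\qquad \hat\sigma^2=\sigma^2+o_P(1).
\end{gather*}
\end{lemma}

\begin{proof}
Fix $q$.
Let $\bar R$ be the value of $R$ at $k=b_n$ and $\bar S$ the value of $S$ at $k=n/b_n$.
Then $R\preceq\bar R$ and $S\preceq\bar S$ on $\Lambda_q$.
The numbers $f^T\bar Rf$, $g^T\bar Rg$ and $\tr\bar S$ are all $o(n)$, by (B), \eqref{eq:class} and Lemma~\ref{lem:eigen}(i).

We have $U^TRZ=U^T\epsilon-U^TS\epsilon+U^TRf$.
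By Lemma~\ref{lem:max}(i), the last term is uniformly $O_P(\|\bar Rf\|)=o_P(\sqrt n)$.
Conditionally on $U$, the same lemma bounds the middle term by $O_P(\|\bar SU\|)$, and $\EE\|\bar SU\|^2\le C\tr\bar S=o(n)$.
This proves the first statement.

Next, $0\le U^TSU\le U^T\bar SU=o_P(n)$, so $U^TRU=s_n^2+o_P(n)$.
In the same way $\epsilon^TR\epsilon=n\sigma^2+o_P(n)$.
All remaining terms involve $f$ or $g$ and are $o_P(n)$ by the Cauchy--Schwarz inequality for $R$.
Finally,
\begin{equation}\label{eq:profile}
N\hat\sigma^2=Z^TRZ-(V^TRZ)^2/a=Z^TRZ-a(\hat\theta-\theta)^2,
\end{equation}
which gives the last statement.
\end{proof}

\subsection{Proof of Theorem~\ref{th:resid}}

(i) By $1-x\le\log(1/x)$, condition \eqref{eq:likelier} and $D_0\ge0$,
\[
\frac{e^T(R_0-R_j)e}{N\hat\sigma^2}\le\log\frac{e^TR_0e}{e^TR_je}\le\frac{D_j}{N}.
\]
Hence $e^T(R_{j-1}-R_j)e\le e^T(R_0-R_j)e\le\hat\sigma^2D_j$.
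Now write
\[
g^TR_0e=\sum_{j=1}^Jg^T(R_{j-1}-R_j)e+g^TR_Je,
\]
and apply the Cauchy--Schwarz inequality to each of these positive semi-definite forms.
Since $R_{j-1}-R_j\preceq R_{j-1}$ and $e^TR_Je\le N\hat\sigma^2$, we obtain \eqref{eq:chain}.

(ii) We may assume $\hat\sigma>0$, since otherwise $r=0$.
Let $k_0$ be the selected value of $k$, and put $k_j=\min(2^jk_0,n/b_n)$.
Stop at the first $J$ with $k_J=n/b_n$, and let $R_j$ be the matrix $R$ at $k_j$.

Under \eqref{eq:L0}, condition \eqref{eq:likelier} holds by the definition of $\hat\lambda_q$.
Under \eqref{eq:L}, let $e=Y-\hat\theta V$ be the vector at the selected parameter.
Optimality gives
\begin{align*}
N\log(e^TR_0e)+D_0+\log(V^TR_0V)
&\le N\log\min_t(Y-tV)^TR_j(Y-tV)+D_j+\log(V^TR_jV)\\
&\le N\log(e^TR_je)+D_j+\log(V^TR_0V),
\end{align*}
so \eqref{eq:likelier} holds again.

By Lemma~\ref{lem:eigen}(i) and \eqref{eq:class}, the $j$th term of the sum in \eqref{eq:chain} is at most $CM\sqrt n\,k_{j-1}^{1/2-\gamma_0/d}$.
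As $\gamma_0>d/2$, the sum is at most $CM\sqrt n\,k_0^{1/2-\gamma_0/d}$, and $k_0\ge b_n$.
The last term in \eqref{eq:chain} is at most $Mn(b_n/n)^{\gamma_0/d}$.
This proves \eqref{eq:resid}. \qed

\subsection{Proof of Theorem~\ref{th:estimation}}

(i) The normal equation for $\hat\theta$ is $V^Tr=0$, and $r=R\{Z-(\hat\theta-\theta)V\}$.
Therefore
\[
(\hat\theta-\theta)\,U^TRV=U^TRZ+g^Tr.
\]
Theorem~\ref{th:resid}(ii) and Lemma~\ref{lem:expand} hold simultaneously for all $q$, and show that $g^Tr=o_P(\sqrt n)$.
The expansion now follows from Lemma~\ref{lem:expand}.
The products $U_i\epsilon_i$ are independent and centred with bounded fourth moments, and their variances sum to $\sigma^2s_n^2$.
Lyapunov's theorem gives the normal limit.

(ii) Put $\Gamma=f^TRf+k$, so that $\Gamma\ge b_n$.
We first show that $f^TR\epsilon=o_P(\Gamma)$ uniformly.
Divide $\Lambda_q$ into intervals on which $\lambda$ varies by a factor of at most two, with geometrically spaced endpoints.
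On the $j$th interval, $\Gamma$ and $k$ are within a factor of two of their values $\Gamma_j$ and $k_j$ at an endpoint.
By Lemma~\ref{lem:max}(i), the supremum of $|f^TR\epsilon|$ over that interval has second moment at most $C\Gamma_j$.
It thus exceeds $\delta\Gamma_j$ with probability at most $C/(\delta^2k_j)$, and these probabilities sum to $O(1/b_n)$.
Together with Lemma~\ref{lem:max}(ii) for $G_\lambda=S$, this gives, uniformly,
\begin{equation}\label{eq:ZRZ}
Z^TRZ-\|\epsilon\|^2=f^TRf-\sigma^2\tr S+o_P(\Gamma).
\end{equation}

Let $c_n=n\log(\|\epsilon\|^2/n)+\log s_n^2$.
By Lemma~\ref{lem:expand} and $N=n-O(1)$, uniformly,
\[
L-c_n=n\log\frac{N\hat\sigma^2}{\|\epsilon\|^2}+D+O_P(1)
=\frac{N\hat\sigma^2-\|\epsilon\|^2}{\sigma^2}\{1+o_P(1)\}+D+O_P(1).
\]
At a deterministic minimiser of $\Gamma$, with minimal value $\Gamma^*$, the relations \eqref{eq:profile}, \eqref{eq:ZRZ} and $D\le Ck$ give $L-c_n\le\{C+o_P(1)\}\Gamma^*$.

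At the selected pair, $a(\hat\theta-\theta)^2=O_P(1)$ by (i).
Hence
\[
L-c_n=f^TRf/\sigma^2+D-\tr S+o_P(\Gamma).
\]
Since $-\log(1-s)-s\ge s^2/2$ on $[0,1)$, Lemma~\ref{lem:eigen}(ii) gives $D-\tr S\ge\frac12\tr S^2-\frac32m\ge ck-C$.
So $L-c_n\ge\{c-o_P(1)\}\Gamma$ at the selected pair, and therefore $\Gamma=O_P(\Gamma^*)$ there.

Finally, $\hat f-f=-Rf+S\epsilon-(\hat\theta-\theta)SV$, so that
\[
\|\hat f-f\|^2\le3\big\{f^TRf+\epsilon^TS\epsilon+(\hat\theta-\theta)^2\|V\|^2\big\}=O_P(\Gamma^*).
\]
For $f\in\cA_\beta(M)$, take $q=\bar q$ and $k=n^{d/(2\beta+d)}$, which is in the permitted range for large $n$. \qed

\subsection{Proof of Theorem~\ref{th:coverage}}

Part (i) follows from Theorem~\ref{th:estimation}(i), since $\hat\sigma a^{-1/2}=\sigma s_n^{-1}\{1+o_P(1)\}$ by Lemma~\ref{lem:expand}.

For (ii), fix $q$.
At $k=\sqrt n$, Lemmas~\ref{lem:eigen} and~\ref{lem:expand} give $L=n\log\sigma^2+o_P(n)$.
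Fix $k_0\ge1$ and $\delta\in(0,1)$.
We show that, for some $c'>0$ and with probability tending to one,
\begin{equation}\label{eq:extremes}
L\ge n\log\sigma^2+c'n\qquad\text{whenever }k\le k_0\text{ or }k\ge\delta n.
\end{equation}
It follows that the unrestricted minimisers satisfy $k\to\infty$ and $k/n\to0$ in probability.
They then lie in $\Lambda_q$ with probability tending to one if $b_n$ diverges slowly enough.
Since (B) holds for any such $b_n$, the results for the restricted minimisers apply.

\emph{The case $k\le k_0$.}
Both $\hat\sigma^2$ and $a$ increase with $\lambda$, and $D\ge0$.
It is thus enough to bound $\hat\sigma^2$ and $a$ at $k=k_0$.
There $\tr S=O(1)$, and Chebyshev's inequality gives $a=g^TRg+s_n^2+o_P(n)$ and
\[
\hat\sigma^2=\sigma^2+\frac1n\min_t\big\{(f-tg)^TR(f-tg)+t^2s_n^2\big\}+o_P(1).
\]
By Lemma~\ref{lem:approx}(iii), $f^TRf\ge c_1^2n$ for some $c_1>0$.
The expression in braces is then at least $n(c_1-M|t|)_+^2+t^2n/K$, whose minimum is a positive multiple of $n$.
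This proves \eqref{eq:extremes} for $k\le k_0$.

\emph{The case $k\ge\delta n$.}
Let $w$ be the largest eigenvalue of $R$, and put $R^\circ=R/w$.
Because $N=n-m-1$, the criterion $L$ is unchanged if $R$ is replaced by $R^\circ$ in $\hat\sigma^2$, $D$ and $a$.
The eigenvalues of $R^\circ$ are
\[
w_i=\frac{\eta_i}{\eta_n}\cdot\frac{1+n\lambda\eta_n}{1+n\lambda\eta_i}\le1,
\]
and they increase with $\lambda$.
By Lemma~\ref{lem:eigen}, $n\lambda\eta_n\le C_\delta$ and
\[
c(i/n)^{2q/d}\le w_i\le C_\delta(i/n)^{2q/d},\qquad i>m.
\]
The mean $\bar w$ of these $n-m$ numbers is therefore at least $c$, while at least $c_\delta n$ of them are below $\bar w/2$.
With $\varphi(x)=x-1-\log x\ge0$,
\begin{equation}\label{eq:amgm}
(n-m)\log\bar w-\sum_{i>m}\log w_i=\sum_{i>m}\varphi(w_i/\bar w)\ge c_\delta\,\varphi(1/2)\,n.
\end{equation}

At $k=\delta n$ we have $w\ge c_\delta$.
By monotonicity, $R^\circ$ is thus bounded by $C_\delta$ times the value of $R$ at $k=\delta n$.
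Hence $f^TR^\circ f$ and $g^TR^\circ g$ are uniformly $o(n)$.

For $\xi\in\{\epsilon,U,\epsilon+U\}$, the form $\xi^TR^\circ\xi/n$ is monotone in $\lambda$.
It has a bounded continuous mean and variance $O(1/n)$.
Bracketing on a finite grid shows that it differs from its mean by $o_P(1)$ uniformly.
Consequently, uniformly in $\lambda$,
\[
Z^TR^\circ Z=\sigma^2\tr R^\circ+o_P(n),\qquad V^TR^\circ Z=o_P(n),\qquad V^TR^\circ V\ge cn-o_P(n).
\]
By \eqref{eq:profile}, $L\ge N\log(\sigma^2\bar w)-\sum_{i>m}\log w_i-o_P(n)$.
Now \eqref{eq:amgm} gives \eqref{eq:extremes}. \qed

\subsection{Proof of Theorem~\ref{th:arbitrary}}

(i) At $\theta'=\theta$ the vector being fitted is $Z$.
So $R$, $\hat\sigma$ and $r=RZ$ are not random, and we may assume $\hat\sigma>0$.
We have $V^Tr=U^Tr+g^Tr$, where $U^Tr\sim\mathcal N(0,\tau^2\|r\|^2)$ and $|g^Tr|\le CM\hat\sigma\sqrt n\Delta_n$ by Theorem~\ref{th:resid}.
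Since $\tr S\le Cn/b_n$ and $g^TRg\le M^2nb_n^{-2\gamma_0/d}$, we also have $V^TRV=n\tau^2\{1+o_P(1)\}$.
All these bounds are uniform in $Z$.
Hence
\[
T(\theta)=\kappa W+o_P(1),\qquad W\sim\mathcal N(0,1),\qquad
\kappa^2=\frac{\|r\|^2}{n\hat\sigma^2}\le\frac{Z^TRZ}{n\hat\sigma^2}\le1,
\]
which proves the first claim.

If the selected $\lambda$ is not the smallest point of $\Lambda_{\hat q}$, the derivative of $L_0$ at this point is not positive.
We have $\lambda\,\partial R/\partial\lambda=SR$ and $\lambda\,\partial D/\partial\lambda=m-\tr S$.
Thus $Z^TSRZ\le\hat\sigma^2\tr S$, and
\[
\|r\|^2=Z^TRZ-Z^TSRZ\ge\hat\sigma^2(N-\tr S).
\]
So $\kappa\to1$ uniformly, which proves the second claim.

(ii) Let $\theta'=\theta+t$, so that $Z'=Z-tV$.
The selected parameters depend on $t$, but Lemma~\ref{lem:expand} is uniform in these parameters, and Theorem~\ref{th:resid} holds for all data.
Uniformly in $t\in\RR$, therefore, $\hat\sigma^2=(\sigma^2+t^2s_n^2/n)\{1+o_P(1)\}$ and
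\[
V^TRZ'=g^TRZ'+U^TRZ-tU^TRV=U^T\epsilon-ts_n^2\{1+o_P(1)\}+\hat\sigma\,o_P(\sqrt n).
\]
It follows that
\[
T(\theta')=\frac{U^T\epsilon/s_n-ts_n\{1+o_P(1)\}}{(\sigma^2+t^2s_n^2/n)^{1/2}}\{1+o_P(1)\}+o_P(1).
\]
For large $t_0$, with probability arbitrarily close to one, $|T(\theta')|>z$ for all $|t|\ge t_0/\sqrt n$.
For $|t|\le t_0/\sqrt n$, Theorem~\ref{th:estimation}(i) gives $T(\theta')=s_n(\hat\theta-\theta')/\sigma+o_P(1)$ uniformly.
The claim follows. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

Let $u=n^{-\beta/d}/\log n$ and $v=n^{-\gamma/d}/\log n$, and let $\xi_i$ be i.i.d.\ standard Gaussian.
Using disjoint smooth bumps of width $\asymp n^{-1/d}$, construct $f$ and $g$ with $f(x_i)=u\xi_i$ and $g(x_i)=v\xi_i$.
Their H\"older norms are at most $C\max_i|\xi_i|/\log n$, which is below one with probability tending to one.

Take $\theta=0$ and unit error variances, and average over $\xi$.
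The pairs $(V_i,Y_i)$ are then i.i.d.\ centred Gaussian, with variances $1+v^2$ and $1+u^2$ and covariance $uv$.
This is exactly the law of the data under the model with
\[
f=g=0,\qquad \theta=\theta_1=\frac{uv}{1+v^2},\qquad \var U_i=1+v^2,\qquad \sigma^2=1+\frac{u^2}{1+v^2}.
\]
Under this law the interval contains both $0$ and $\theta_1\ge uv/2$ with probability at least $1-2\alpha-o(1)$. \qed

\subsection{Proof of Theorem~\ref{th:gcv}}

Constants may now depend on $\psi$.
Let $\rho=d/(4\bar q+d)$, and choose $\delta>0$ so small that
\[
\rho_1=(1-4\delta)\frac{d}{4\bar q}>\max(\rho,4\delta).
\]
Put $\lambda_1=n^{-1/2+2\delta}$ and $\lambda^*=n^{-2\bar q/(4\bar q+d)}$.
For large $n$, $\lambda_1\in\Lambda_q$ for every $q$, and $\lambda\le\lambda_1$ implies $k\ge n^{\rho_1}$.
At $(\lambda^*,\bar q)$ we have $k=n(\lambda^*)^2=n^\rho$.

\emph{Step 1: the matrix $H$.}
Minimising \eqref{eq:pls} over $\theta$ for given fitted values shows that $H=(I+n\lambda\tilde\Omega)^{-1}$, where
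$v^T\tilde\Omega v=\min_t(v-tV)^T\Omega_q(v-tV)$.
The matrix $\tilde\Omega$ is independent of $\epsilon$ and does not depend on $\lambda$.
We have $S\preceq H\preceq I$ and $\tr H\le\tr S+1$.
By Lemma~\ref{lem:eigen}, $ck\le\tr H^2\le\tr H\le Ck$ on $\Lambda_q$.

Since $(I-H)V=0$,
\[
(I-H)\mu=R\psi-RV\,(V^TR\psi)/a.
\]
Consider $(\lambda_1,q)$ or $(\lambda^*,\bar q)$.
There $\|R\psi\|\le C\sqrt n\lambda$ by Lemma~\ref{lem:approx}(iv), and $\psi^TR\psi\le n\lambda|\psi|_q^2$ by \eqref{eq:Kfun}.
Hence $V^TR\psi=O_P(n\lambda)$.
Also $\|RV\|^2\le a$, and $a=s_n^2+o_P(n)$ by Lemma~\ref{lem:expand}.
At these pairs, therefore,
\begin{equation}\label{eq:biasH}
\|(I-H)\mu\|^2=O_P(n\lambda^2).
\end{equation}

\emph{Step 2: $\PP(\tilde\lambda>\lambda_1)\to1$.}
In case (b), the loss at $(\lambda^*,\bar q)$ is $O_P(n^\rho)$ by \eqref{eq:biasH} and $\tr H^2\le Ck$.
For $\lambda\le\lambda_1$, monotonicity in the eigenbasis of $\tilde\Omega$ gives
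\[
\|H_\lambda Y-\mu\|\ge\|H_{\lambda_1}\epsilon\|-\|(I-H_{\lambda_1})\mu\|.
\]
By Chebyshev's inequality the first term is at least $cn^{\rho_1/2}$ with probability tending to one, while the second is $O_P(n^{2\delta})$.
Since $\rho_1>\max(\rho,4\delta)$, no such $\lambda$ is selected, with probability tending to one.

In case (a), expand
\[
\|(I-H)Y\|^2=\|\epsilon\|^2-\epsilon^T(2H-H^2)\epsilon+2\mu^T(I-H)^2\epsilon+\|(I-H)\mu\|^2.
\]
At $(\lambda^*,\bar q)$ this gives $\mathrm{GCV}\le\|\epsilon\|^2+O_P(n^\rho)$.
Now let $\lambda\in\Lambda_q$ with $\lambda\le\lambda_1$, and condition on $U$.
By Lemma~\ref{lem:max}(i) and \eqref{eq:biasH}, the cross term is uniformly $O_P(n^{2\delta})=o_P(k)$.
The function $(1+2x)/(1+x)^2$ decreases on $x>0$, and its product with $x$ increases.
So Lemma~\ref{lem:max}(ii) applies to $G_\lambda=2H-H^2$.
Using $(1-\tr H/n)^{-2}\ge1+2\tr H/n$ and $k=o(n)$, we obtain uniformly
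\[
\mathrm{GCV}\ge\|\epsilon\|^2-\sigma^2\tr(2H-H^2)+2\sigma^2\tr H-o_P(k)
\ge\|\epsilon\|^2+\{c-o_P(1)\}k.
\]
As $k\ge n^{\rho_1}$, this exceeds the value at $(\lambda^*,\bar q)$ with probability tending to one.

\emph{Step 3: the bias.}
We have $\tilde\theta-\theta=V^TRZ/a$ and
\[
V^TRZ=\psi^TR\psi+\psi^TR\epsilon+U^TR\psi+U^TR\epsilon.
\]
By Lemma~\ref{lem:max}(i), the last three terms are $O_P(\sqrt n)$ uniformly over $\lambda>0$.
For $\lambda\ge\lambda_1$, Lemma~\ref{lem:approx}(iii) shows that the first term is at least $cn^{1/2+2\delta}$.
Since $a\le\|V\|^2=O_P(n)$, it follows that $\tilde\theta-\theta\ge n^{-1/2+\delta}$ with probability tending to one.

Finally, for $\lambda\ge\lambda_1$, the value of $a$ is at least its value at $\lambda_1$, which is $s_n^2+o_P(n)$.
Also $\hat\sigma^2\le\|Z\|^2/N=O_P(1)$.
Both intervals in the theorem thus have length $O_P(n^{-1/2})$, and their coverage tends to zero. \qed

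\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bickel, P.~J. and Kleijn, B.~J.~K. (2012). The semiparametric Bernstein--von Mises theorem. \emph{Ann. Statist.} 40, 206--237.
\item Bickel, P.~J. and Ritov, Y. (2003). Nonparametric estimators which can be ``plugged-in''. \emph{Ann. Statist.} 31, 1033--1053.
\item Birman, M.~S. and Solomyak, M.~Z. (1967). Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. \emph{Math. USSR-Sb.} 2, 295--317.
\item Cand\`es, E., Fan, Y., Janson, L. and Lv, J. (2018). Panning for gold: model-X knockoffs for high dimensional controlled variable selection. \emph{J. R. Stat. Soc. B} 80, 551--577.
\item Castillo, I. (2012). Semiparametric Bernstein--von Mises theorem and bias, illustrated with Gaussian process priors. \emph{Sankhy\=a A} 74, 194--221.
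\item Castillo, I. and Nickl, R. (2013). Nonparametric Bernstein--von Mises theorems in Gaussian white noise. \emph{Ann. Statist.} 41, 1999--2028.
\item Cattaneo, M.~D., Jansson, M. and Newey, W.~K. (2018). Alternative asymptotics and the partially linear model with many regressors. \emph{Econometric Theory} 34, 277--301.
\item Chamberlain, G. (1992). Efficiency bounds for semiparametric regression. \emph{Econometrica} 60, 567--596.
\item Chen, H. and Shiau, J.-J.~H. (1994). Data-driven efficient estimators for a partially linear model. \emph{Ann. Statist.} 22, 211--237.
\item Duchon, J. (1977). Splines minimizing rotation-invariant semi-norms in Sobolev spaces. In \emph{Constructive Theory of Functions of Several Variables}, 85--100. Springer.
\item Dupont, E., Wood, S.~N. and Augustin, N.~H. (2022). Spatial+: a novel approach to spatial confounding. \emph{Biometrics} 78, 1279--1290.
\item Gilbert, B., Ogburn, E.~L. and Datta, A. (2024). Consistency of common spatial estimators under spatial confounding. arXiv:2308.12181.
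\item Grasmair, M., Li, H. and Munk, A. (2018). Variational multiscale nonparametric regression: smooth functions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54, 1058--1097.
\item Huang, X. (2026). The spatial confounding endgame: resolution, roughness, and the limits of effect estimation. arXiv:2611.38577.
\item Krivobokova, T. (2013). Smoothing parameter selection in two frameworks for penalized splines. \emph{J. R. Stat. Soc. B} 75, 725--741.
\item Low, M.~G. (1997). On nonparametric confidence intervals. \emph{Ann. Statist.} 25, 2547--2554.
\item Mammen, E. and van de Geer, S. (1997). Penalized quasi-likelihood estimation in partial linear models. \emph{Ann. Statist.} 25, 1014--1035.
\item Ray, K. (2017). Adaptive Bernstein--von Mises theorems in Gaussian white noise. \emph{Ann. Statist.} 45, 2511--2536.
\item Rice, J. (1986). Convergence rates for partially splined models. \emph{Statist. Probab. Lett.} 4, 203--208.
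\item Rivoirard, V. and Rousseau, J. (2012). Bernstein--von Mises theorem for linear functionals of the density. \emph{Ann. Statist.} 40, 1489--1523.
\item Robins, J.~M., Mark, S.~D. and Newey, W.~K. (1992). Estimating exposure effects by modelling the expectation of exposure conditional on confounders. \emph{Biometrics} 48, 479--495.
\item Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. \emph{Electron. J. Stat.} 3, 1305--1321.
\item Serra, P. and Krivobokova, T. (2017). Adaptive empirical Bayesian smoothing splines. \emph{Bayesian Anal.} 12, 219--238. arXiv:1411.6860.
\item Sniekers, S. and van der Vaart, A. (2015). Adaptive Bayesian credible sets in regression with a Gaussian process prior. \emph{Electron. J. Stat.} 9, 2475--2527.
\item Speckman, P. (1988). Kernel smoothing in partial linear models. \emph{J. R. Stat. Soc. B} 50, 413--436.
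\item Szab\'o, B., van der Vaart, A.~W. and van Zanten, J.~H. (2015). Frequentist coverage of adaptive nonparametric Bayesian credible sets. \emph{Ann. Statist.} 43, 1391--1428.
\item Utreras, F.~I. (1988). Convergence rates for multivariate smoothing spline functions. \emph{J. Approx. Theory} 52, 1--27.
\item Wahba, G. (1985). A comparison of GCV and GML for choosing the smoothing parameter in the generalized spline smoothing problem. \emph{Ann. Statist.} 13, 1378--1402.
\item Wahba, G. (1990). \emph{Spline Models for Observational Data}. SIAM.
\item Walker, C.~D. (2023). Parametrization, prior independence, and the semiparametric Bernstein--von Mises theorem for the partially linear model. arXiv:2306.03816.
\item Wang, L., Brown, L.~D. and Cai, T.~T. (2011). A difference based approach to the semiparametric partial linear model. \emph{Electron. J. Stat.} 5, 619--641.
\item Yang, Y., Cheng, G. and Dunson, D.~B. (2015). Semiparametric Bernstein--von Mises theorem: second order studies. arXiv:1503.04493.
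\end{list}}

\end{document}
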